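\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{pxfonts}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\providecommand{\set}[1]{\{#1\}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Green's function via a mean value formula]
{Green's function for non-divergence elliptic equations via a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang and Kim constructed the Green's function of a non-divergence elliptic operator whose coefficients have Dini mean oscillation, and estimated it together with its first two derivatives.
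We prove their theorem from the classical $W^{2,p}$ theory and the maximum principle.
No regularity theory for adjoint solutions, weak type-$(1,1)$ estimate, or Schauder estimate for variable coefficients is assumed.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded domain with $C^{1,1}$ boundary, and let
\[
Lu=\sum_{i,j=1}^n a^{ij}(x)D_{ij}u=\tr(\bA D^2u).
\]
Here $\bA=(a^{ij})$ is real and symmetric, and there are constants $0<\lambda\le\Lambda$ with
\begin{equation}\label{ellipticity}
\lambda\abs{\xi}^2\le \bA(x)\xi\cdot\xi\le\Lambda\abs{\xi}^2,\quad\forall\,x,\xi\in\bR^n.
\end{equation}

Continuity of $\bA$ does not force the Green's function of $L$ to be bounded by a multiple of $\abs{x-y}^{2-n}$, as Bauman \cite{Bauman84} showed.
Hwang and Kim \cite{HK} proved that Dini mean oscillation does.
The purpose of this note is to give a simpler proof of their theorem, including the estimates for derivatives.

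We recall the terms in which it is stated.
For $x\in\overline\Omega$ and $r>0$, put $\Omega(x,r)=\Omega\cap B(x,r)$ and
\[
\bar\bA_{x,r}=\fint_{\Omega(x,r)}\bA,\qquad
\omega_\bA(r)=\sup_{x\in\overline\Omega}\fint_{\Omega(x,r)}\abs{\bA-\bar\bA_{x,r}},\qquad
\Theta_\bA(r)=\int_0^r\frac{\omega_\bA(t)}{t}\,dt.
\]
The matrix $\bA$ has \emph{Dini mean oscillation} in $\Omega$ when $\Theta_\bA(1)<\infty$.
After a change on a null set, it is then continuous on $\overline\Omega$; see the Appendix.

Write $L^\ast u=\sum D_{ij}(a^{ij}u)$.
Given $f\in L^p(\Omega)$, $1<p<\infty$, the \emph{adjoint solution} of
\begin{equation}\label{adjoint}
L^\ast u=f\;\text{ in }\;\Omega,\quad u=0\;\text{ on }\;\partial\Omega
\end{equation}
is the function $u\in L^p(\Omega)$ such that $\int_\Omega uLv=\int_\Omega fv$ for all $v\in W^{2,p'}(\Omega)\cap W^{1,p'}_0(\Omega)$, where $p'=p/(p-1)$.
It exists and is unique because $L$ maps the latter space isomorphically onto $L^{p'}(\Omega)$.
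Finally, $\partial\Omega$ is $C^{2,\mathrm{Dini}}$ if, near each boundary point and in suitable Cartesian coordinates, $\Omega$ is the region $\set{x^n>\gamma(x')}$ for a $C^2$ function $\gamma$ with Dini continuous second derivatives.

Let us place the argument among earlier ones.
For Green's functions of operators with measurable coefficients we refer to \cite{Bauman84b, FS84, Esc2000}, and for two-sided bounds with Dini continuous coefficients to \cite{CW23}.
Under Dini mean oscillation we know of two proofs.
The original one \cite{HK} estimates approximate Green's functions by duality and passes to a weak limit.
Kim and Lee \cite{KL21} instead correct the Green's function of an operator with frozen coefficients by solving an adjoint problem; this was refined by Dong, Kim, and Lee \cite{DKL22}.
Both proofs quote their decisive ingredients from Dong and Kim \cite{DK17} and Dong, Escauriaza, and Kim \cite{DEK18}.
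These are an $L^\infty$ estimate for $L^\ast$ and a $C^2$ estimate for $L$, each valid up to the boundary.
Each rests on a weak type-$(1,1)$ inequality and a Campanato iteration in $L^p$ with $p<1$.

We use neither result.
The bound for the Green's function comes from differentiating one explicit average over ellipsoids.
The test function that appears is nonnegative, so the maximum principle takes care of the boundary.
The same formula shows that the averages converge, and this constructs the Green's function without extracting subsequences.
The bound then gives an $L^1$ estimate for $L^{-1}$, which replaces the weak type inequality in the estimate of second derivatives.

Several of the ideas have precedents.
The closest relative of Lemma~\ref{lem-mean} is in Dong, Kim, and Lee \cite[Lemma~3.3]{DKL26}, where a Gaussian kernel is built from averages of $\bA$ over shrinking balls.
There it yields a lower bound for a parabolic fundamental solution whose upper bound is already known; here a compactly supported analogue yields the upper bound itself.
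Absorbing a supremum by means of a small Dini integral is a device of \cite{DK17}, and a splitting with two exponents like the one behind \eqref{mass} occurs in \cite{KL21}.
Section~\ref{sec-hessian} follows the method of approximation by polynomials of Campanato and Caffarelli \cite{Caf89}; see \cite{LM} for a version with mean oscillations.

The statement to be proved is the following.

\begin{theorem}[Hwang and Kim \cite{HK}]\label{thm-main}
Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded $C^{1,1}$ domain, and let $\bA$ satisfy \eqref{ellipticity} and have Dini mean oscillation in $\Omega$.
There is a unique function $G(x,y)$, continuous for $x\ne y$ in $\Omega$, with the following property.
For every $f\in L^p(\Omega)$ with $p>\frac n2$, the adjoint solution $u$ of \eqref{adjoint} has a representative that is continuous in $\Omega$, and
\begin{equation}\label{representation}
u(y)=\int_\Omega G(x,y)f(x)\,dx,\quad\forall\,y\in\Omega.
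\end{equation}
For all $x\neq y$ in $\Omega$, this Green's function obeys
\begin{align}
\label{est0}\abs{G(x,y)}&\le C\abs{x-y}^{2-n},\\
\label{est1}\abs{D_xG(x,y)}&\le C\abs{x-y}^{1-n},
\end{align}
and, if $\partial\Omega$ is $C^{2,\mathrm{Dini}}$, also
\begin{equation}\label{est2}
\abs{D_x^2G(x,y)}\le C\abs{x-y}^{-n}.
\end{equation}
In all three estimates, $C=C(n,\lambda,\Lambda,\Omega,\omega_\bA)$.
\end{theorem}

\begin{remark}
The normalization \eqref{representation} makes $G\le0$.
By \eqref{direct} below, the function $G^\ast(x,y):=G(y,x)$ represents the strong solutions of $Lv=h$ with zero boundary values.
Thus it is the Green's function of $L^\ast$, and no second construction or proof of symmetry is needed.
\end{remark}

\section{Proof of Theorem~\ref{thm-main}}
After a dilation and a multiplication of $L$ by a constant, we may assume that $\diam\Omega\le1$ and $\Lambda=1$.
Unless indicated otherwise, constants depend only on $n$, $\lambda$, $\Omega$, and $\omega_\bA$.
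Let $\cW(x,r)$ be the space of functions in $W^{2,2n}(\Omega(x,r))$ that vanish on $\partial\Omega\cap B(x,r)$, and write
\[
[v]_{x,r}=r^{-n-2}\int_{\Omega(x,r)}\abs{v}.
\]
We use three facts from \cite{GT} about operators with continuous coefficients.
\begin{enumerate}
\item[(a)] For $1<p<\infty$, the map $L:W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)\to L^p(\Omega)$ has a bounded inverse $L^{-1}$ (Theorem~9.15 and Lemma~9.17).
\item[(b)] If $v\in W^{2,n}(\Omega)$, $Lv\le0$ in $\Omega$, and $v\ge0$ on $\partial\Omega$, then $v\ge0$ (Theorem~9.1).
\item[(c)] If $x\in\overline\Omega$, $0<r\le1$, and $v\in\cW(x,r)$, then
\[
\sup_{\Omega(x,r/2)}\left(\frac{\abs{v}}{r^2}+\frac{\abs{Dv}}{r}\right)+\left(\fint_{\Omega(x,r/2)}\abs{D^2v}^{2n}\right)^{\frac1{2n}}
\le C\left([v]_{x,r}+\norm{Lv}_{L^\infty(\Omega(x,r))}\right)
\]
(Theorems~9.11, 9.13, and 9.26, with scaling and the Sobolev embedding).
\end{enumerate}
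The constants in (a) and (c) depend on $\bA$ only through $\lambda$ and a modulus of continuity.
For (a), this holds because the matrices sharing these data form a compact subset of $C(\overline\Omega)$, on which $L^{-1}$ depends continuously.

\subsection{A mean value formula}

\begin{lemma}\label{lem-mean}
For $y\in\Omega$ and $0<t\le1$ there are nonnegative functions $\psi_{y,t}\in C^1(\bR^n)$ and $\varphi_{y,t}\in C^2(\bR^n)$, vanishing outside $B(y,t)$, such that
\begin{equation}\label{identity}
\partial_t\psi_{y,t}=\tr(\bar\bA_{y,t}D^2\varphi_{y,t})
\end{equation}
and, with $C=C(n,\lambda)$,
\[
\int_{\bR^n}\psi_{y,t}=1,\qquad \psi_{y,t}\le Ct^{-n},\qquad\abs{D^2\varphi_{y,t}}\le Ct^{-n-1}.
\]
Both $\psi_{y,t}(z)$ and $\partial_t\psi_{y,t}(z)$ are continuous in $(y,t,z)$.
\end{lemma}

\begin{proof}
Let $\bQ=\int_0^t2s\,\bar\bA_{y,s}\,ds$, so that $\lambda t^2\mathbf I\le\bQ\le t^2\mathbf I$.
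Set
\[
\xi=\bQ^{-1}(z-y),\qquad m=\bigl(1-\xi\cdot(z-y)\bigr)_+,\qquad a=c_n(\det\bQ)^{-1/2},
\]
where $c_n^{-1}=\int_{\bR^n}(1-\abs{z}^2)_+^2\,dz$, and define
\[
\psi_{y,t}(z)=am^2,\qquad\varphi_{y,t}(z)=\tfrac16\,t\,am^3.
\]
We have $\partial_ta=-ta\tr(\bar\bA_{y,t}\bQ^{-1})$.
Where $m>0$, we also have $Dm=-2\xi$ and $\partial_tm=2t\bar\bA_{y,t}\xi\cdot\xi$.
Hence
\[
D^2\varphi_{y,t}=ta\left(4m\,\xi\otimes\xi-m^2\bQ^{-1}\right),\qquad
\partial_t\psi_{y,t}=ta\left(4m\,\bar\bA_{y,t}\xi\cdot\xi-m^2\tr(\bar\bA_{y,t}\bQ^{-1})\right),
\]
which gives \eqref{identity}.
The other assertions can be read off from the formulas, since $a\le Ct^{-n}$ and since $m>0$ implies $\abs{z-y}<t$ and $\abs{\xi}\le C/t$.
\end{proof}

\subsection{Pointwise bound for the kernel of $L^{-1}$}
Fix $x\in\Omega$.
By (a) and (b), $h\mapsto-L^{-1}h(x)$ is a bounded positive functional on $L^n(\Omega)$.
So there is a nonnegative $K(x,\cdot)\in L^{n/(n-1)}(\Omega)$ with
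\begin{equation}\label{kernel}
-L^{-1}h(x)=\int_\Omega K(x,z)h(z)\,dz,\quad\forall\,h\in L^n(\Omega).
\end{equation}
We first note that
\begin{equation}\label{mass}
\int_{\Omega(x,r)}K(x,z)\,dz\le Cr^2,\quad\forall\,r>0.
\end{equation}
Indeed, the left side is $v(x)$, where $v=-L^{-1}\chi_{\Omega(x,r)}$, and $\norm{\Delta v}_{L^p(\Omega)}\le C_p\,r^{n/p}$ by (a).
Comparison with the Newtonian potential of $\abs{\Delta v}$ gives
\[
v(x)\le C\int_\Omega\abs{x-z}^{2-n}\abs{\Delta v(z)}\,dz.
\]
Apply H\"older's inequality with $p=n>\frac n2$ inside $B(x,r)$ and with $p=\frac54<\frac n2$ outside.
Each part is at most $Cr^{2-n/p}\norm{\Delta v}_{L^p(\Omega)}\le Cr^2$.

Now consider the averages
\[
K_t(x,y):=\int_\Omega K(x,z)\psi_{y,t}(z)\,dz=-L^{-1}\psi_{y,t}(x).
\]
Let $t<\abs{x-y}$ and write $\varphi=\varphi_{y,t}$.
Since $\varphi(x)=0$, it follows from \eqref{identity} and \eqref{kernel} that
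\[
\partial_tK_t(x,y)=(\varphi-L^{-1}L\varphi)(x)-\int_\Omega K(x,z)\tr\bigl((\bA(z)-\bar\bA_{y,t})D^2\varphi(z)\bigr)\,dz.
\]
The function $\varphi-L^{-1}L\varphi$ is annihilated by $L$ and equals $\varphi\ge0$ on $\partial\Omega$.
By (b) it is nonnegative, and it is zero if $B(y,t)\subset\Omega$.
Therefore, with
\[
e_t(x,y):=t^{-n-1}\int_{\Omega(y,t)}\abs{\bA(z)-\bar\bA_{y,t}}\,K(x,z)\,dz
\]
and $C=C(n,\lambda)$, we have for $t<\abs{x-y}$ that
\begin{equation}\label{monotone}
\partial_tK_t\ge-Ce_t,\qquad\text{and}\qquad\abs{\partial_tK_t}\le Ce_t\;\text{ if }\;B(y,t)\subset\Omega.
\end{equation}

\begin{lemma}\label{lem-bound}
For every $x\in\Omega$, we have $K(x,y)\le C\abs{x-y}^{2-n}$ for a.e.\ $y\in\Omega$.
\end{lemma}

\begin{proof}
At a Lebesgue point $y\neq x$ of $K(x,\cdot)$, we have $K_t(x,y)\to K(x,y)$ as $t\to0$.
Let $0<\delta\le\frac12$.
Integrate the first inequality of \eqref{monotone} over $0<t<\delta\abs{x-y}$, and bound the value at the upper endpoint by \eqref{mass} with $r=2\abs{x-y}$.
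This gives
\begin{equation}\label{submean}
K(x,y)\le C\delta^{-n}\abs{x-y}^{2-n}+C(n,\lambda)\int_0^{\delta\abs{x-y}}e_t(x,y)\,dt.
\end{equation}
Let $M$ be the essential supremum of $\abs{x-z}^{n-2}K(x,z)$ over $z\in\Omega$.
Then
\begin{equation}\label{error}
e_t(x,y)\le C(n)M\abs{x-y}^{2-n}\,\frac{\omega_\bA(t)}{t}\quad\text{for }\;t\le\tfrac12\abs{x-y},
\end{equation}
and so \eqref{submean} yields
\begin{equation}\label{absorb}
M\le C\delta^{-n}+C_0\,\Theta_\bA(\delta)M,\qquad C_0=C_0(n,\lambda).
\end{equation}
If $M$ is finite, we conclude by taking $\delta$ small.

We check that $M$ is finite when $\bA$ is Lipschitz.
Put $k=K(x,\cdot)$, $\Gamma=\abs{x-\cdot\,}^{2-n}$, and $Th(y)=\int_\Omega\abs{y-z}^{1-n}h(z)\,dz$.
Since $\abs{\bA-\bar\bA_{y,t}}=O(t)$ in $\Omega(y,t)$, Fubini's theorem turns \eqref{submean} into $k\le N(\Gamma+Tk)$ a.e., for some finite $N$.
We have $T\Gamma\le C\Gamma$, as one sees by splitting the integral at $\abs{x-z}=\frac12\abs{x-y}$.
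Also, $T^{n+1}$ maps $L^1(\Omega)$ to $L^\infty(\Omega)$ by Young's inequality, because $\abs{z}^{1-n}\in L^{(n+1)/n}(B(0,1))$.
As $\Gamma\ge1$, iterating $n+1$ times shows that $M<\infty$.

In general, take the Lipschitz matrices $\bA^\epsilon$ of Lemma~\ref{lem-dmo}(iii), with operators $L_\epsilon$ and kernels $K^\epsilon$.
By that lemma we can fix $\delta$ so that $C_0\Theta_{\bA^\epsilon}(\delta)\le\frac12$ for all small $\epsilon$.
Since $\bA^\epsilon\to\bA$ uniformly, $L_\epsilon^{-1}\to L^{-1}$ in the operator norms of (a).
Hence \eqref{mass} and \eqref{absorb} hold for $L_\epsilon$ with constants independent of small $\epsilon$, and $K^\epsilon(x,\cdot)\to K(x,\cdot)$ in $L^{n/(n-1)}(\Omega)$.
We obtain $K^\epsilon(x,\cdot)\le2C\delta^{-n}\Gamma$ and let $\epsilon\to0$.
\end{proof}

\subsection{Construction of Green's function and proof of \eqref{est0} and \eqref{est1}}\label{sec-construction}
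Each $K_t$ is continuous on $\Omega\times\Omega$, because $y\mapsto\psi_{y,t}$ is continuous into $L^n(\Omega)$ and $L^{-1}$ is bounded from $L^n(\Omega)$ to $C(\overline\Omega)$.
By Lemma~\ref{lem-bound}, \eqref{monotone}, and \eqref{error},
\[
0\le K_t(x,y)\le C\abs{x-y}^{2-n},\qquad
\abs{\partial_tK_t(x,y)}\le C\abs{x-y}^{2-n}\,\frac{\omega_\bA(t)}t
\]
whenever $t\le\frac12\abs{x-y}$ and $t\le\dist(y,\partial\Omega)$.
By the Dini condition, the limit
\[
G(x,y):=-\lim_{t\to0}K_t(x,y)
\]
exists, uniformly on sets where $\abs{x-y}$ and $\dist(y,\partial\Omega)$ are bounded away from zero.
So $G$ is continuous off the diagonal and satisfies \eqref{est0}.
For each $x$ we have $G(x,\cdot)=-K(x,\cdot)$ a.e., and thus
\begin{equation}\label{direct}
L^{-1}h(x)=\int_\Omega G(x,y)h(y)\,dy
\end{equation}
for $h\in L^n(\Omega)$.
By density, this extends to $h\in L^p(\Omega)$ with $p>\frac n2$.

Let $u$ and $f$ be as in the theorem.
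For $h\in C_c^\infty(\Omega)$, we test \eqref{adjoint} with $L^{-1}h$ and use Fubini's theorem to find
\[
\int_\Omega uh=\int_\Omega f\,L^{-1}h=\int_\Omega h(y)\int_\Omega G(x,y)f(x)\,dx\,dy.
\]
Hence \eqref{representation} holds for a.e.\ $y$.
Its right side is continuous in $y$: since $(n-2)p'<n$, the bound \eqref{est0} and the continuity of $G$ make $y\mapsto G(\cdot,y)$ continuous into $L^{p'}(\Omega)$.
This proves \eqref{representation}.
As $f$ is arbitrary, that formula determines $G$.

Finally, let $r=\frac12\abs{x-y}$.
For $t<r$, the functions $K_t(\cdot,y)$ belong to $\cW(x,r)$ and are annihilated by $L$ in $\Omega(x,r)$, where they converge uniformly.
Applying (c) to them and to their differences, we obtain \eqref{est1} together with
\begin{equation}\label{solution}
G(\cdot,y)\in\cW(x,\tfrac14\abs{x-y}),\qquad LG(\cdot,y)=0\;\text{ in }\;\Omega\setminus\set{y}.
\end{equation}

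\subsection{Proof of estimate \eqref{est2}}\label{sec-hessian}
At this point \eqref{est2} would follow, as in \cite{HK}, by quoting the $C^2$ estimate of \cite{DEK18}.
We derive it from \eqref{est0} instead.

Let $\partial\Omega$ be $C^{2,\mathrm{Dini}}$, and cover it by finitely many charts.
The functions $x^n-\gamma(x')$ then provide, for each $z\in\partial\Omega$, a function $\rho_z$ on a ball of fixed radius about $z$ such that $\Omega=\set{\rho_z>0}$ and $\abs{D\rho_z}\ge1$ in that ball.
The $\rho_z$ are uniformly bounded in $C^2$, and their Hessians have a common nondecreasing Dini modulus of continuity $\varrho$.
We may assume $\varrho(r)\ge r$.

We approximate solutions near $z\in\overline\Omega$ by elements of the finite dimensional space
\[
\cP_z=\begin{cases}
\set{P=q: q\text{ is a polynomial of degree at most }2}&\text{if }z\in\Omega,\\
\set{P=\rho_zq: q\text{ is a polynomial of degree at most }1}&\text{if }z\in\partial\Omega.
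\end{cases}
\]
In both cases we put $\norm{P}=\abs{q(z)}+\abs{Dq(z)}+\abs{D^2q(z)}$.
Call $(z,r)$ \emph{admissible} if $0<r\le r_\ast$ and either $B(z,r)\subset\Omega$ or $z\in\partial\Omega$.
Here $r_\ast\le1$ is a small constant, which will be decreased in the next two lemmas.
For admissible $(z,r)$ and $P\in\cP_z$, we have $P\in\cW(z,r)$ and
\begin{equation}\label{model}
\norm{P}\le C[P]_{z,r},\qquad
\sup_{B(z,r)}\abs{D^2P}\le C\norm{P},\qquad
\sup_{B(z,r)}\abs{D^2P-D^2P(z)}\le C\varrho(r)\norm{P}.
\end{equation}
The last two inequalities come from the product rule.
The first follows by scaling from the equivalence of norms on polynomials; if $z\in\partial\Omega$, use that $\Omega(z,r)$ contains a ball of radius $r/8$ on which $\rho_z\ge r/4$.

The next lemma relies only on the uniform continuity of $\bA$.

\begin{lemma}\label{lem-decay}
There are $\kappa\in\set{\frac14,\frac18,\dots}$ and $r_\ast>0$ such that, if $(z,r)$ is admissible, $h\in\cW(z,r)$, and $Lh$ is constant in $\Omega(z,r)$, then
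\[
\inf_{P\in\cP_z}[h-P]_{z,\kappa r}\le\tfrac12[h]_{z,r}.
\]
\end{lemma}

\begin{proof}
We begin with a model problem.
Let $U$ be the ball $B(0,\frac12)$ or a half ball $B(0,\frac12)\cap\set{\nu\cdot x>0}$, and let $\bA_0$ be a constant symmetric matrix satisfying \eqref{ellipticity}.
Suppose that $\tilde h\in C(\overline U)$ solves $\tr(\bA_0D^2\tilde h)=c$ in $U$, with $c$ constant, and vanishes on the flat part of $\partial U$, if there is one.
Testing with a bump function bounds $c$, and the derivative estimates for constant coefficients then give
\begin{equation}\label{constant}
\abs{c}+\sup_{U\cap B(0,1/4)}\abs{D^3\tilde h}\le C(n,\lambda)\int_U\abs{\tilde h}.
\end{equation}
So we can fix $\kappa=\kappa(n,\lambda)$ such that the second order Taylor polynomial $\tilde P$ of $\tilde h$ at $0$ satisfies
\begin{equation}\label{taylor}
\kappa^{-n-2}\int_{U\cap B(0,\kappa)}\abs{\tilde h-\tilde P}\le\frac14\int_U\abs{\tilde h}.
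\end{equation}
For a half ball, $\tilde P$ vanishes on $\set{\nu\cdot x=0}$, and so $\tilde P(x)=(\nu\cdot x)q(x)$ with $q$ affine.

Suppose that no $r_\ast$ works for this $\kappa$.
Then there are counterexamples $z_k$, $r_k$, $h_k$ with $r_k\to0$ and $\tr(\bA_kD^2h_k)=c_k$, where the $\bA_k$ satisfy \eqref{ellipticity} and share a modulus of continuity.
Normalize them by $[h_k]_{z_k,r_k}+\abs{c_k}=1$.
Along a subsequence, $[h_k]_{z_k,r_k}\to\mu$, $c_k\to c$, $\bA_k(z_k)\to\bA_0$, and the $z_k$ lie either all in $\Omega$ or all on $\partial\Omega$.
In the second case we may also assume that $r_k^{-1}\rho_{z_k}(z_k+r_kx)\to\nu\cdot x$ uniformly in $B(0,1)$, with $\abs{\nu}\ge1$.
Let $U$ be the ball in the first case and the corresponding half ball in the second.

Extend $h_k$ by zero outside $\Omega$.
By (c), the functions $r_k^{-2}h_k(z_k+r_kx)$ are uniformly bounded and uniformly Lipschitz in $B(0,\frac12)$, and they are bounded in $W^{2,2n}$ on each compact subset of $U$.
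A subsequence therefore converges uniformly to a solution $\tilde h$ of the model problem with $\int_U\abs{\tilde h}\le\mu$.
Since $\mu+\abs{c}=1$, \eqref{constant} shows that $\mu>0$.
Define $P_k\in\cP_{z_k}$ by letting $P_k(z_k+r_kx)$ equal $r_k^2\tilde P(x)$ in the first case and $r_k\rho_{z_k}(z_k+r_kx)q(x)$ in the second.
Then $[h_k-P_k]_{z_k,\kappa r_k}$ tends to the left side of \eqref{taylor}, which is at most $\mu/4$.
But this limit is at least $\mu/2$ by the choice of $h_k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-iteration}
If $r_\ast$ is small enough, the following holds.
Let $(z,r)$ be admissible and let $v\in\cW(z,r)$ solve $Lv=0$.
Put $r_j=\kappa^jr$ and $\sigma=\omega_\bA+\varrho$, and let $P_j\in\cP_z$ attain $E_j:=\min_{P\in\cP_z}[v-P]_{z,r_j}$.
Then, for all $j\ge0$,
\[
E_j+\norm{P_j}\le C[v]_{z,r}\qquad\text{and}\qquad E_{j+1}\le\tfrac12E_j+C\sigma(r_j)[v]_{z,r}.
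\]
\end{lemma}

\begin{proof}
Set $c_j=\tr(\bar\bA_{z,r_j}D^2P_j(z))$, $f=(LP_j-c_j)\chi_{\Omega(z,r_j)}$, and $w=L^{-1}f$.
By \eqref{est0}, we have $\int_{\Omega(z,r_j)}\abs{G(x,y)}\,dx\le Cr_j^2$ for all $y$.
So \eqref{direct} and \eqref{model} give
\[
[w]_{z,r_j}\le Cr_j^{-n}\norm{f}_{L^1(\Omega)}\le C\sigma(r_j)\norm{P_j}.
\]
The function $h=v-P_j+w$ lies in $\cW(z,r_j)$ and satisfies $Lh=-c_j$ in $\Omega(z,r_j)$.
By Lemma~\ref{lem-decay},
\begin{equation}\label{recursion}
E_{j+1}\le\tfrac12[h]_{z,r_j}+[w]_{z,r_{j+1}}\le\tfrac12E_j+C\sigma(r_j)\norm{P_j}.
\end{equation}
We have $E_0\le[v]_{z,r}$, and the first inequality in \eqref{model} gives $\norm{P_0}\le C[v]_{z,r}$ and $\norm{P_{j+1}-P_j}\le C(E_j+E_{j+1})$.
With $S_k=E_0+\dots+E_k$, it follows that $\norm{P_j}\le C([v]_{z,r}+S_k)$ for $j\le k$.
Summing \eqref{recursion} over $j<k$, we get
\[
S_k\le[v]_{z,r}+\tfrac12S_k+C\left([v]_{z,r}+S_k\right)\sum_{j=0}^\infty\sigma(r_j).
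\]
By Lemma~\ref{lem-dmo}(i) and the Dini condition on $\varrho$, we can choose $r_\ast$ so that $C\sum_j\sigma(r_j)\le\frac14$.
Then $S_k\le5[v]_{z,r}$ for every $k$, and both assertions follow.
\end{proof}

We first apply Lemma~\ref{lem-iteration} in the interior.
Suppose that $B(x,2r)\subset\Omega$, $r\le r_\ast$, and $v\in\cW(x,2r)$ solves $Lv=0$.
Let $\eta_s$ be a standard mollifier supported in $B(0,s)$, and put $H_j=D^2(\eta_{r_j}\ast v)$.
At any $z\in B(x,r)$, the polynomials of the lemma satisfy $D^2(\eta_s\ast P_j)=D^2P_j$, and $\abs{D^2\eta_s}\le Cs^{-n-2}$.
Hence
\[
\abs{H_j(z)-D^2P_j}+\abs{H_{j+1}(z)-D^2P_j}\le CE_j.
\]
Since $[v]_{z,r}\le C[v]_{x,2r}$, the second assertion of the lemma bounds $E_j$ by a summable sequence independent of $z$.
Thus $H_j$ converges uniformly in $B(x,r)$, and $v$ is $C^2$ there.
The first assertion gives
\begin{equation}\label{interior}
\abs{D^2v(x)}\le C[v]_{x,2r}.
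\end{equation}

Now let $v=G(\cdot,y)$, $R=\frac14r_\ast\abs{x-y}$, and $d=\dist(x,\partial\Omega)$.
By \eqref{solution} and \eqref{est0}, we have $v\in\cW(x,R)$, $Lv=0$ in $\Omega(x,R)$, and $[v]_{x,R}\le C\abs{x-y}^{-n}$.
If $d\ge R/4$, then \eqref{est2} follows from \eqref{interior} with $2r=R/4$.

If $d<R/4$, take $z\in\partial\Omega$ with $\abs{x-z}=d$ and apply Lemma~\ref{lem-iteration} at $z$ with $r=R/2$.
Choose $j$ with $r_{j+1}<2d\le r_j$, so that $B(x,d)\subset\Omega(z,r_j)$.
Let $\ell$ be the first order Taylor polynomial of $P_j$ at $z$.
By \eqref{model}, $\abs{P_j-\ell}\le Cr_j^2\norm{P_j}$ in $B(z,r_j)$.
Since $L\ell=0$, we may use \eqref{interior} for $v-\ell$ in $B(x,d)$, and we find
\[
\abs{D^2v(x)}\le C[v-\ell]_{x,d}\le C\left(E_j+\norm{P_j}\right)\le C[v]_{z,R/2}\le C[v]_{x,R}\le C\abs{x-y}^{-n}.
\]
This is \eqref{est2}, and the proof of Theorem~\ref{thm-main} is complete.\qed

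\section{Appendix}
We collect the elementary properties of mean oscillation used above.
Parts (i) and (ii) are known; see Spanne \cite{Spanne} and also \cite{DK17, HK}.
We keep the normalization $\diam\Omega\le1$.
The only other property of $\Omega$ needed is that $\abs{\Omega(x,r)}\ge cr^n$ for $x\in\overline\Omega$ and $0<r\le4$.

\begin{lemma}\label{lem-dmo}
Let $\bA$ satisfy \eqref{ellipticity} and have Dini mean oscillation in $\Omega$.
The following hold with $C=C(n,\Omega)$.
\begin{enumerate}
\item[(i)] $\sum_{j\ge0}\omega_\bA(2^{-j}r)\le C\Theta_\bA(2r)$ for $0<r\le2$.
\item[(ii)] After a change on a null set, $\abs{\bA(x)-\bA(y)}\le C\Theta_\bA(8\abs{x-y})$ for $x,y\in\overline\Omega$.
\item[(iii)] The matrices $\bA^\epsilon(x):=\bar\bA_{x,\epsilon}$, $0<\epsilon\le1$, are Lipschitz on $\overline\Omega$, satisfy \eqref{ellipticity} there, and tend uniformly to $\bA$ as $\epsilon\to0$.
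Moreover,
\[
\limsup_{\epsilon\to0}\Theta_{\bA^\epsilon}(\delta)\le C\Theta_\bA(2\delta)\quad\text{for }\;0<\delta\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $x,y\in\overline\Omega$, $B(y,s)\subset B(x,t)$, and $t\le2s\le4$, then
\begin{equation}\label{nested}
\fint_{\Omega(y,s)}\abs{\bA-\bar\bA_{x,t}}\le C\omega_\bA(t).
\end{equation}
Taking $y=x$, we see that $\omega_\bA(s)\le C\omega_\bA(t)$ for $s\le t\le2s$.
Hence $\omega_\bA(s)\le C\int_s^{2s}\omega_\bA(t)\,dt/t$, and (i) follows by summation.

By \eqref{nested} again, $\abs{\bar\bA_{y,s}-\bar\bA_{x,2s}}\le C\omega_\bA(2s)$ if $\abs{x-y}\le s$.
In view of (i), the averages $\bar\bA_{x,2^{-k}}$ converge uniformly in $x$.
The limit equals $\bA$ a.e., and we take it as the representative.
If $\abs{x-y}\le s=2^{-k}$, then by telescoping both $\bA(x)$ and $\bA(y)$ are within $C\Theta_\bA(4s)$ of $\bar\bA_{x,2s}$.
This gives (ii).

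In (iii), ellipticity is clear, and uniform convergence follows from (ii).
For $\abs{x-y}\le\epsilon$, write
\[
\bA^\epsilon(x)-\bA^\epsilon(y)=\frac1{\abs{\Omega(x,\epsilon)}}\int_\Omega\left(\chi_{B(x,\epsilon)}-\chi_{B(y,\epsilon)}\right)\left(\bA-\bA^\epsilon(y)\right).
\]
The integrand vanishes off a set of measure at most $C\epsilon^{n-1}\abs{x-y}$, and it is bounded by $C\Theta_\bA(24\epsilon)$.
So $\bA^\epsilon$ is Lipschitz, and $\omega_{\bA^\epsilon}(t)\le C\Theta_\bA(24\epsilon)\,t/\epsilon$ for $t\le\epsilon$.
For $\epsilon\le t\le1$, Fubini's theorem gives
\[
\int_{\Omega(x,t)}\abs{\bA^\epsilon-\bar\bA_{x,2t}}\le C\int_{\Omega(x,2t)}\abs{\bA-\bar\bA_{x,2t}},
\]
and hence $\omega_{\bA^\epsilon}(t)\le C\omega_\bA(2t)$.
Altogether, $\Theta_{\bA^\epsilon}(\delta)\le C\Theta_\bA(24\epsilon)+C\Theta_\bA(2\delta)$.
\end{proof}

\end{document}
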